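\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nor}{\mathsf{N}}
\newcommand{\tang}{\mathsf{T}}
\newcommand{\ttime}{\tilde{t}}
\newcommand{\tkappa}{\tilde{\kappa}}
\newcommand{\tsigma}{\tilde{\sigma}}
\newcommand{\ovth}{\overline\theta}
\newcommand{\unth}{\underline\theta}

\title[Convergence to the Shrinking Semi-Circle]{A Short Proof of the Rate of Convergence to the Shrinking Semi-Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bourni--Burns--Langford convergence rate for a free boundary curve shortening flow that contracts to a boundary point of a convex planar domain, and we determine the optimal exponent.
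\end{abstract}

\maketitle

\section{Introduction}

Once a curvature flow is known to become round at a singularity, it is natural to ask how quickly it does so. For closed convex plane curves moving by curve shortening flow, Gage and Hamilton \cite{GH} proved roundness together with a rate, and Grayson \cite{Grayson} showed that their theorem eventually applies to every closed embedded curve.

In the free boundary problem, an arc moves inside a convex domain $\Omega$ and meets $\Sigma=\partial\Omega$ at right angles. Stahl \cite{Stahl1,Stahl2} developed the existence theory and proved that convex solutions contract to a point. Langford and Zhu \cite{LZ} showed that an embedded arc which becomes singular in finite time is asymptotic to a shrinking semicircle; for smooth bounded domains, Bao and Sarnataro \cite{BS} have given a second proof. These results are qualitative. A rate was obtained by Bourni, Burns and Langford \cite{BBL}. Starting from \cite{LZ}, they rescale and translate the flow by solutions of two differential equations, derived from the enclosed area and the center of mass, and then analyze the linearized equation for the support function. We start from the same qualitative theorem and obtain the rate from one energy estimate.

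Suppose that the flow $\Gamma_t$ contracts to $p\in\Sigma$ at time $T$, and let $\mathcal R$ be the rotation taking the outward normal of $\Sigma$ at $p$ to $-e_2$. Put
\[
r=\sqrt{2(T-t)}\,,\qquad \tilde\Gamma_t=r^{-1}\mathcal R(\Gamma_t-p)\,.
\]
For $t$ near $T$ these curves are convex, and their normal angles fill an interval $I_t\subset[0,\pi]$. Let $\sigma$ and $\tsigma=\sigma/r$ be the support functions of $\mathcal R(\Gamma_t-p)$ and $\tilde\Gamma_t$. We measure the distance from $\tilde\Gamma_t$ to the unit semicircle $\mathcal C^+\subset\R^2_+$ by
\[
D_k(t)=\|\tsigma(\cdot,t)-1\|_{C^k(I_t)}+\bigl(\pi-|I_t|\bigr)\,.
\]
The quantity $D_{k+1}$ also controls the $C^k$ distance between the parametrized curves (see Section \ref{sec:prelim}). We write $\kappa_\Sigma$ for the curvature of $\Sigma$.

\begin{theorem}\label{main}
Let $\{\Gamma_t\}_{t\in[0,T)}$ be a maximal free boundary curve shortening flow of properly embedded compact arcs in a convex domain $\Omega\subset\R^2$ of class $C^2$, with $T<\infty$. Then $\Gamma_t$ converges uniformly to a point $p\in\Sigma$, and the following hold as $t\to T$, for all $k\ge0$ and $\delta>0$.
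\begin{enumerate}
\item[(i)] We have
\[
\bigl\|\sigma-\sqrt{2(T-t)}\bigr\|_{C^k(I_t)}=O\bigl((T-t)^{1-\delta}\bigr)\,,\qquad D_k(t)=O\bigl((T-t)^{\frac12-\delta}\bigr)\,.
\]
For $k\le2$, both estimates hold with $\delta=0$.
\item[(ii)] If $\kappa_\Sigma(X)=O(|X-p|)$ as $X\to p$, then $D_k(t)=O\bigl((T-t)^{1-\delta}\bigr)$.
\item[(iii)] If $\kappa_\Sigma(p)>0$, then the Hausdorff distance from $\tilde\Gamma_t$ to $\mathcal C^+$ is at least $c\,(T-t)^{\frac12}$ for some $c>0$.
\end{enumerate}
\end{theorem}

Part (i) is the main theorem of \cite{BBL}, with one necessary correction to its wording. As printed, \cite[Theorem 1.1]{BBL} attaches the rate $(T-t)^{1-\delta}$ to the \emph{rescaled} curves. Read literally, that statement is false: by (iii), it fails in the disc. The estimates actually derived there \cite[Theorems 5.1 and 5.2]{BBL} give this rate for the error \emph{before} rescaling, as in (i), and the last remark of that paper already points to the obstruction at the boundary. Parts (ii) and (iii) show that, for a $C^3$ boundary, the literal statement holds precisely when $\kappa_\Sigma(p)=0$. Part (ii) includes the faster rate for the half-plane noted in \cite{BBL}.

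The proof works with $\kappa_\theta$, the derivative of the curvature with respect to the normal angle, which does not depend on a choice of center or of extinction time. It solves a divergence form equation and equals $\pm\kappa_\Sigma$ at the endpoints. Removing a bounded part of it therefore leaves a function which vanishes near the moving endpoints, and the energy identity for this function has no boundary terms. The only unstable mode is $\sin\theta$, and it is controlled because both endpoints lie on $\Sigma$. This bounds $\kappa_\theta$ in $L^2$, and the theorem follows by integration and interpolation.

Our model is the argument of Gage and Hamilton \cite[\S5.7]{GH}, who estimate $\kappa_\theta$ for closed curves by combining Wirtinger's inequality with the condition that the curve closes up. Truncating a solution at the level of its boundary values is also a classical device; see \cite{Stampacchia}. What we add is the observation that these two ideas together dispose of the free boundary. No result of \cite{BBL} is used.

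\section{Preliminaries}\label{sec:prelim}

We use the following qualitative theorem, which is also the starting point of \cite{BBL}.

\begin{theorem}[{\cite[Theorem 6.1]{LZ}}]\label{LZthm}
Let $\{\Gamma_t\}_{t\in[0,T)}$ be a maximal free boundary curve shortening flow of properly embedded compact arcs in a convex domain $\Omega\subset\R^2$ of class $C^2$. If $T=\infty$, then $\Gamma_t$ converges smoothly to a chord meeting $\Sigma$ orthogonally. If $T<\infty$, then $\Gamma_t$ converges uniformly to a point $p\in\Sigma$, and $\tilde\Gamma_t\to\mathcal C^+$ uniformly in the smooth topology.
\end{theorem}

Assume that $T<\infty$ and, after a rigid motion, that $p=0$ and $\mathcal R$ is the identity. Only times close to $T$ are considered. Constants, including those implicit in the $O$ notation, may depend on the flow and on the exponents involved, but not on $\theta$ or $t$.

By Theorem \ref{LZthm}, $\tkappa:=r\kappa\to1$ uniformly. We may therefore parametrize $\Gamma_t$ as $\gamma(\theta,t)$, $\theta\in I_t=[\unth,\ovth]$, with outward normal $\nor=(\cos\theta,\sin\theta)$ and tangent $\tang=(-\sin\theta,\cos\theta)$. Here $\unth\to0$ and $\ovth\to\pi$. With $\sigma=\gamma\cdot\nor$, we have the standard identities
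\begin{equation}\label{gauss}
\gamma_\theta=\frac{\tang}{\kappa}\,,\qquad \sigma_{\theta\theta}+\sigma=\frac1\kappa\,,\qquad \sigma_t=-\kappa\,,\qquad \kappa_t=\kappa^2\kappa_{\theta\theta}+\kappa^3\,.
\end{equation}
Note that $\gamma/r-\nor=(\tsigma-1)\nor+\tsigma_\theta\tang$. Composing $\gamma/r$ with the increasing affine bijection $[0,\pi]\to I_t$ thus gives a parametrization of $\tilde\Gamma_t$ at $C^k$ distance $O(D_{k+1})$ from the standard parametrization of $\mathcal C^+$.

\subsection{The endpoints}
Near the origin, $\Sigma$ is the graph of a convex $C^2$ function $f$ with $f(0)=f'(0)=0$. The endpoints of $\Gamma_t$ are $(x_\pm,f(x_\pm))$, where $x_\pm/r\to\pm1$. At these points $\nor$ is tangent to $\Sigma$, so
\begin{equation}\label{angles}
\unth=\arctan f'(x_+)\ge0\,,\qquad \ovth=\pi+\arctan f'(x_-)\le\pi\,.
\end{equation}
The endpoints move with velocity $-\kappa\nor$, so $x_+$ decreases and $x_-$ increases. Hence
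\begin{equation}\label{nested}
I_t\subset I_{t'}\subset[0,\pi]\qquad\text{for }t\le t'<T\,.
\end{equation}
At a point moving with velocity $-\kappa\nor$, the normal angle changes at the rate $\kappa_s=\kappa\kappa_\theta$. Differentiating \eqref{angles} in time therefore gives Stahl's boundary condition
\begin{equation}\label{bc}
\kappa_\theta=-\kappa_\Sigma\ \text{ at }\unth\,,\qquad \kappa_\theta=\kappa_\Sigma\ \text{ at }\ovth\,.
\end{equation}

To treat (i) and (ii) together, we fix $\beta\in[0,1)$ such that
\begin{equation}\label{beta}
\kappa_\Sigma(X)=O(|X|^\beta)\qquad\text{as }X\to0\,.
\end{equation}
The choice $\beta=0$ is always allowed, and it is the only one needed for (i). Since $f''(x)=O(|x|^\beta)$, we have $f'(x_\pm)=O(r^{1+\beta})$ and $f(x_\pm)=O(r^{2+\beta})$. Thus
\begin{equation}\label{ends}
\pi-|I_t|=O(r^{1+\beta})\,,\qquad\text{and}\qquad \sin\theta=O(r^{1+\beta})\,,\ \ \gamma\cdot e_2=O(r^{2+\beta})\ \text{ on }\partial I_t\,.
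\end{equation}

\subsection{Linear stability}
On the shrinking semicircle, the linearized equation for $\kappa_\theta$ is governed by $\partial_\theta^2+3$ with Dirichlet conditions on $[0,\pi]$. The eigenvalues of this operator are $3-j^2$, $j\ge1$, and only the first is positive. We use this through Wirtinger's inequality: writing $\|\cdot\|$ for the $L^2$ norm,
\begin{equation}\label{wirtinger}
\|v_\theta\|^2\ge4\|v\|^2-\frac6\pi\left(\int_0^\pi v\sin\theta\,d\theta\right)^2\qquad\text{for }v\in H^1_0(0,\pi)\,.
\end{equation}
Indeed, for $v=\sqrt{2/\pi}\sum_{j\ge1} v_j\sin j\theta$, this reads $\sum j^2v_j^2\ge4\sum v_j^2-3v_1^2$.

\section{Evolution equations}

Introduce the time variable $\ttime=-\log r$, for which $\partial_{\ttime}=r^2\partial_t$, and set
\[
u=r^{-\beta}\kappa_\theta\,,\qquad a=r^2\kappa^2\,.
\]
Then $a\to1$ uniformly as $\ttime\to\infty$.

\begin{lemma}\label{ulemma}
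The function $u$ solves
\begin{equation}\label{pde}
u_{\ttime}=(au_\theta)_\theta+(3a+\beta)u\,,
\end{equation}
and there is a constant $M$ such that
\begin{equation}\label{constraints}
|u|<M\ \text{ on }\partial I_t\,,\qquad \left|\int_{I_t}\frac ua\,\sin\theta\,d\theta\right|\le M\,.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the last equation of \eqref{gauss} in $\theta$ gives \eqref{pde}, since $r^{-\beta}=e^{\beta\ttime}$. The bound on $\partial I_t$ follows from \eqref{bc} and \eqref{beta}. Finally, $(\gamma\cdot e_2)_\theta=\cos\theta/\kappa$, so \eqref{ends} gives
\[
r^{2+\beta}\int_{I_t}\frac ua\,\sin\theta\,d\theta=\int_{I_t}\frac{\kappa_\theta}{\kappa^2}\,\sin\theta\,d\theta=\left[\gamma\cdot e_2-\frac{\sin\theta}{\kappa}\right]_{\unth}^{\ovth}=O(r^{2+\beta})\,.\qedhere
\]
\end{proof}

\section{\texorpdfstring{The $L^2$ estimate and decay}{The L2 estimate and decay}}

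\begin{theorem}\label{L2}
Under \eqref{beta}, we have $\|\kappa_\theta\|_{L^2(I_t)}=O(r^\beta)$.
\end{theorem}

\begin{proof}
Consider the truncation
\[
v=\operatorname{sgn}(u)\,\max\{|u|-M,\,0\}\,.
\]
It satisfies $|u-v|\le M$, $uv=v^2+M|v|$, and $u_\theta v_\theta=v_\theta^2$ almost everywhere. Moreover, $v^2$ is $C^1$ in the interior, with $(v^2)_{\ttime}=2vu_{\ttime}$. By \eqref{constraints}, $v$ vanishes near the moving endpoints, so its extension by zero lies in $H^1_0(0,\pi)$. Multiplying \eqref{pde} by $v$ and integrating by parts, we obtain, with no boundary terms,
\begin{equation}\label{energy}
\frac12\frac{d}{d\ttime}\|v\|^2=-\int_{I_t}a\,v_\theta^2\,d\theta+\int_{I_t}(3a+\beta)\bigl(v^2+M|v|\bigr)\,d\theta\,.
\end{equation}

To control the unstable mode, write
\[
v=\frac ua+\frac{v-u}{a}+\Bigl(1-\frac1a\Bigr)v
\]
on $I_t$ and integrate against $\sin\theta$. The first term has bounded integral by \eqref{constraints}, the second is bounded pointwise, and $a\to1$ uniformly. Hence
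\[
\left|\int_0^\pi v\sin\theta\,d\theta\right|\le C+o(1)\|v\|\,,
\]
and \eqref{wirtinger} yields $\|v_\theta\|^2\ge(4-o(1))\|v\|^2-C$. Inserting this in \eqref{energy} and using $a\to1$ again, we find for large $\ttime$ that
\[
\frac12\frac{d}{d\ttime}\|v\|^2\le-\bigl(1-\beta-o(1)\bigr)\|v\|^2+C\|v\|+C\le-\frac{1-\beta}{2}\|v\|^2+C'\,.
\]
Therefore $\|v\|$ is bounded, and so is $\|u\|_{L^2(I_t)}\le\|v\|+M\sqrt\pi$.
\end{proof}

Two integrations back from the extinction time now determine the curvature and the position of the unscaled solution.

\begin{theorem}\label{unscaled}
Under \eqref{beta}, we have, uniformly on $I_t$,
\[
\kappa=\frac1r+O(r^\beta)\qquad\text{and}\qquad \sigma=r+O(r^{2+\beta})\,.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{L2} and the Cauchy--Schwarz inequality, the oscillation of $\kappa(\cdot,t)$ is $O(r^\beta)$. Since $r\kappa\to1$, it follows that $\kappa(\theta,t)/\kappa(\theta',t)=1+O(r^{1+\beta})$ for all $\theta,\theta'\in I_t$. Integrating in $\theta'$ and using \eqref{ends}, we see that the length $L=\int_{I_t}\kappa^{-1}d\theta$ satisfies
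\begin{equation}\label{kL}
\kappa L=\pi+O(r^{1+\beta})\,.
\end{equation}
The first variation of length is $L'=-\int_{\Gamma_t}\kappa^2ds=-\int_{I_t}\kappa\,d\theta$, so
\[
(L^2)'=-2\int_{I_t}\kappa L\,d\theta=-2\pi^2+O(r^{1+\beta})\,.
\]
As $L\to0$, integration over $[t,T)$ gives $L=\pi r\bigl(1+O(r^{1+\beta})\bigr)$. With \eqref{kL}, this proves the estimate for $\kappa$.

By \eqref{nested}, an angle in $I_t$ belongs to all later intervals, and $|\sigma|\le|\gamma|\to0$. We may thus integrate $\sigma_t=-\kappa$ at fixed $\theta$. Substituting $\rho=\sqrt{2(T-t')}$,
\[
\sigma(\theta,t)=\int_t^T\kappa(\theta,t')\,dt'=\int_0^r\bigl(1+O(\rho^{1+\beta})\bigr)\,d\rho=r+O(r^{2+\beta})\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The convergence to $p$ is part of Theorem \ref{LZthm}. Let $w=\tsigma-1$. By Theorem \ref{unscaled} and \eqref{gauss}, both $w$ and $w_{\theta\theta}=\tkappa^{-1}-1-w$ are $O(r^{1+\beta})$. We apply the interpolation inequality \cite{Nirenberg}
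\begin{equation}\label{interp}
\|w\|_{C^k}\le C_m\|w\|_{C^0}^{1-k/m}\|w\|_{C^m}^{k/m}\,,\qquad 0\le k<m\,,
\end{equation}
whose constant is uniform over intervals of length between $\pi/2$ and $\pi$. With $k=1$ and $m=2$, it shows that $w_\theta=O(r^{1+\beta})$ as well. Recalling \eqref{ends}, we obtain
\[
D_2(t)=O(r^{1+\beta})\,.
\]
By Theorem \ref{LZthm}, $\|w\|_{C^m(I_t)}$ is bounded for each $m$. Taking $m$ large in \eqref{interp} gives
\[
D_k(t)=O(r^{1+\beta-\varepsilon})\qquad\text{for all }k\ge0\text{ and }\varepsilon>0\,.
\]
Since $\sigma-r=rw$, the choice $\beta=0$ proves (i). Under the hypothesis of (ii), every $\beta<1$ is allowed in \eqref{beta}, and (ii) follows.

For (iii), note that $(\gamma\cdot e_2)_\theta=\cos\theta/\kappa$ changes sign only once on $I_t$, from positive to negative. The lowest point of $\Gamma_t$ is therefore an endpoint, and the endpoints have height $f(x_\pm)=\bigl(\frac12\kappa_\Sigma(p)+o(1)\bigr)r^2$. So the point $e_1\in\mathcal C^+$ is at distance at least $\bigl(\frac12\kappa_\Sigma(p)+o(1)\bigr)r$ from $\tilde\Gamma_t$.
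\end{proof}

\begin{remark}
Convergence beyond second order is used only in the last application of \eqref{interp}, which can be made on any subinterval. This is worth noting because \eqref{bc} ties the higher regularity at the endpoints to that of $\kappa_\Sigma$. If, for a boundary that is merely $C^2$, the convergence in Theorem \ref{LZthm} is understood as $C^2$ up to the endpoints and smooth away from them, then the proof gives the stated estimates on $I_t$ for $k\le2$, and on compact subintervals of $(0,\pi)$ for all $k$.
\end{remark}

\begin{remark}
The situation in (iii) does occur. In the unit disc, start the flow from a circular arc of length less than $2$ which meets the boundary orthogonally. Length decreases, so the flow cannot converge to a diameter, and Theorem \ref{LZthm} gives $T<\infty$. For this flow, by (i) and (iii), the distance from $\tilde\Gamma_t$ to $\mathcal C^+$ is comparable to $\sqrt{T-t}$. The exponents in (i) therefore cannot be increased.
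\end{remark}

\end{document}
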